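\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tef}{transcendental entire function}

\begin{document}
\title[The non-maximally fast escaping set]{Unbounded components of the non-maximally fast escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith proved that the non-maximally fast escaping set of a {\tef} always meets the Julia set. We prove that it always has an unbounded component, and that its intersection with the Julia set has one exactly when there is no multiply connected Fatou component. In that case the intersection does not have $\sigma$-finite length. The proof uses two results of independent interest. The maximally fast escaping set is countable unless some iterate preserves a line through the origin, and every Jordan curve surrounding a point of the Julia set contains uncountably many fast escaping points.

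Examples show that these results are sharp. In particular, the non-maximally fast escaping set need not contain any unbounded \emph{closed} connected set.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a {\tef}, with Fatou set $F(f)$, Julia set $J(f)$ and escaping set $I(f)=\{z: f^n(z)\to\infty\}$; see \cite{Ber,BR} for background. Write $M(r)=\max_{|z|=r}|f(z)|$, let $M^n$ be the $n$th iterate of $M$, and take $R>0$ such that $M(r)>r$ for $r\ge R$. Put
\[
A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for }n\ge0\},\qquad A(f)=\bigcup_{k\ge0}f^{-k}(A_R(f)).
\]
The \emph{fast escaping set} $A(f)$, which goes back to \cite{BH}, does not depend on $R$. Rippon and Stallard \cite{RS12} proved that all its components are unbounded, and that the same holds for $A(f)\cap J(f)$ if $f$ has no multiply connected Fatou component. The corresponding statement for $I(f)$, conjectured by Eremenko \cite{Er89}, is false \cite{MRW}.

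Sixsmith \cite{Six} divided $A(f)$ into the completely invariant sets
\[
A'(f)=\{z\in A(f): |f^{n+1}(z)|=M(|f^n(z)|)\text{ for all large }n\}
\]
and $A''(f)=A(f)\setminus A'(f)$, called the \emph{maximally} and \emph{non-maximally fast escaping sets}. His main theorem \cite[Theorem 2]{Six} is that $A''(f)\cap J(f)\neq\emptyset$. He also showed that $A'(f)$ lies in a countable union of analytic curves, and found a function for which $A''(f)$ has uncountably many singleton components as well as an unbounded one. We know of no later strengthening of these results.

His example rules out a full analogue for $A''(f)$ of the theorem of Rippon and Stallard. Our main result is that one unbounded component always survives.

\begin{theo}\label{Tmain}
Suppose that $f$ is a {\tef}. Then
\begin{enumerate}[(a)]
\item $A''(f)$ has an unbounded component;
\item $A''(f)\cap J(f)$ has an unbounded component if and only if $f$ has no multiply connected Fatou component.
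\end{enumerate}
\end{theo}

This follows from a more precise statement. An \emph{unbounded continuum} is an unbounded closed connected subset of $\C$. Throughout the paper, $Y$ denotes either $\C$ or $J(f)$, the second choice being allowed only if $f$ has no multiply connected Fatou component.

\begin{theo}\label{Tdich}
If $f$ is a {\tef}, then at least one of the following holds.
\begin{enumerate}[(a)]
\item The set $A''(f)\cap Y$ is connected and unbounded.
\item Each open disc that meets $J(f)$ meets uncountably many pairwise disjoint unbounded continua contained in $A''(f)\cap Y$.
\end{enumerate}
\end{theo}

The closest earlier result is \cite[Theorem 1.3]{RS19}: if $A_R(f)$ is not a spider's web, then it has uncountably many components for a dense set of $R$. That result says nothing about avoiding $A'(f)$, and it leaves out the spider's web case, in which the continua of (b) need not exist; see Example~\ref{Espiral}.

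Next we consider the size of $A''(f)\cap J(f)$. By \emph{length} we mean one-dimensional Hausdorff measure.

\begin{theo}\label{Tsize}
Suppose that $f$ is a {\tef} and that $D$ is an open disc meeting $J(f)$. Then $A''(f)\cap J(f)\cap D$ has positive length, and has the same Hausdorff dimension as $A(f)\cap J(f)$. If $f$ has no multiply connected Fatou component, then this set does not have $\sigma$-finite length.
\end{theo}

When there is a multiply connected Fatou component, this follows quickly from the argument in \cite{Six}; the other case is the new one. The resulting lower bound $1$ for the dimension is sharp in that case too, by an example of Rempe and Stallard \cite{ReSt}. Theorem~\ref{Tsize} also shows that a Julia set of $\sigma$-finite length, such as Bishop's \cite{Bis}, forces a multiply connected Fatou component.

The proofs depend on the fact that $A'(f)$ is usually far smaller than a union of curves. Let $\LL(f)$ be the union of those lines $L$ through the origin such that each $f^n(L)$ is contained in a line through the origin.

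\begin{theo}\label{Trigid}
If $f$ is a {\tef}, then $\LL(f)$ is a finite, possibly empty, union of lines, $f(\LL(f))\subset\LL(f)$, and
\[
A'(f)\setminus\bigcup_{k\ge0}f^{-k}(\LL(f))
\]
is countable. In particular, $A'(f)$ is countable unless some iterate of $f$ maps a line through the origin into itself.
\end{theo}

Our last theorem shows that `component' cannot be replaced by `closed connected subset' in Theorem~\ref{Tmain}, and that `countable' cannot be replaced by `empty' in Theorem~\ref{Trigid}. It also shows how much can fail when there is a multiply connected Fatou component.

\begin{theo}\label{Tex}
\begin{enumerate}[(a)]
\item There is a {\tef} $f$, with no multiply connected Fatou component, such that $A'(f)$ is countably infinite and $A''(f)$ contains no unbounded continuum.
\item There is a {\tef} $f$ such that $A''(f)\cap J(f)$ is totally disconnected and has $\sigma$-finite length.
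\end{enumerate}
\end{theo}

The paper is arranged as follows. Section~\ref{Ssep} contains a separation result on which Theorems~\ref{Tdich} and~\ref{Tsize} rest. Theorem~\ref{Trigid} is proved in Section~\ref{Srigid}, and Theorems~\ref{Tmain}, \ref{Tdich} and~\ref{Tsize} in Section~\ref{Smain}. Section~\ref{Sex} gives the two examples that make up Theorem~\ref{Tex}.

\section{A new separation result}\label{Ssep}
In this section we show that no bounded piece of the Julia set can be cut off by removing countably many fast escaping points. We write $B(z,r)$ for an open disc.

\begin{theo}\label{Tsep}
Suppose that $f$ is a {\tef} and that $\Omega$ is a bounded open set which meets $J(f)$. Then $\partial\Omega\cap A(f)\cap Y$ is uncountable.
\end{theo}

We first collect some known facts. Parts (a) and (b) below are from \cite[Theorems 1.1--1.3]{RS12}, part (c) is from \cite{Bak84} and \cite{Zh}, and part (d) is the blowing-up property \cite{Ber}.

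\begin{lemma}\label{Lknown}
Suppose that $f$ is a {\tef}.
\begin{enumerate}[(a)]
\item All components of the closed set $A_R(f)\cap Y$ are unbounded.
\item If a Fatou component $U$ meets $A(f)$, then $\overline U\subset A(f)$. If $U$ meets $A_R(f)$, then $|f|\ge R$ on $\overline U$.
\item A multiply connected Fatou component $U$ is bounded, the sets $f^n(U)$ tend to infinity, and for large $n$ they contain round annuli, centred at the origin, whose moduli tend to infinity.
\item If an open set $D$ meets $J(f)$, and a compact set $K$ does not contain the exceptional point of $f$ (there is at most one), then $f^n(D)\supset K$ for large $n$.
\end{enumerate}
\end{lemma}

We also use the following standard plane topology; see \cite[Chapters IV and V]{New}, \cite[\S61]{Kur} and \cite[Chapters IV and V]{Nad}.

\begin{lemma}\label{Ltop}
\begin{enumerate}[(a)]
\item If a closed set separates two points of the plane or sphere, then so does one of its components. If a locally connected continuum separates them, then so does a Jordan curve contained in it.
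\item A bounded component of a closed set $F\subset\C$ has a bounded open neighbourhood whose boundary misses $F$.
\item If each of a decreasing sequence of closed sets contains an unbounded continuum which meets a fixed compact set, then so does their intersection.
\item Each component of the preimage of an unbounded continuum under a non-constant entire function is an unbounded continuum.
\end{enumerate}
\end{lemma}

For (c), adjoin $\infty$, take a Hausdorff limit and use the boundary bumping theorem. Part (d) follows from (b) and the open mapping theorem.

\begin{lemma}\label{Lthick}
Suppose that $X,S\subset\C$ are non-empty and closed, that $S$ is connected, and that $S\cap X$ is countable. Then there is a closed connected set $S'\supset S$, lying within distance $1$ of $S$, such that $S'\cap X=S\cap X$ and the closure of $S'$ in the sphere is locally connected.
\end{lemma}
\begin{proof}
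Take a Whitney decomposition of $\C\setminus X$ into closed squares of diameter at most $1$, and add to $S$ all the squares that meet it. These accumulate only at points of $(S\cap X)\cup\{\infty\}$. So the resulting set $S'$ is closed and connected, and away from this countable set it is locally a finite union of squares. A continuum which is locally connected outside a countable set is locally connected \cite[Chapter V]{Nad}.
\end{proof}

The next lemma is a consequence of Hopf's chord theorem \cite{Hopf}: if a plane continuum contains two points with difference $dv$, where $d$ is a positive integer, then it contains two points with difference $v$.

\begin{lemma}\label{Lloop}
Suppose that $\gamma$ is a Jordan curve, that $T\subset\gamma$ has $k$ points, and that $\sigma:\gamma\to\C\setminus\{b\}$ is continuous and has winding number $d\ge2k+2$ about $b$. Then there is a compact set $\gamma'\subset\gamma\setminus T$ such that $\sigma(\gamma')$ contains a Jordan curve surrounding $b$.
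\end{lemma}
\begin{proof}
Parametrise the closed curve $\sigma$ by $[0,1]$ and apply Hopf's theorem to the image of a continuous branch of $\log(\sigma-b)$. This gives $s<t$ such that $\sigma|_{[s,t]}$ is a closed curve of winding number $\pm1$. Deleting it leaves a closed curve of winding number at least $d-1$. By repetition we obtain $d-1>2k$ closed curves of winding number $\pm1$. Each is made up of the images of finitely many non-degenerate closed arcs of $\gamma$, and all these arcs have disjoint interiors. A point of $T$ lies in at most two of the arcs, so one of the closed curves uses only arcs that miss $T$. Its image is a locally connected continuum separating $b$ from $\infty$, and we apply Lemma~\ref{Ltop}(a).
\end{proof}

We now construct some Cantor sets of fast escaping points. This is a variant of the construction of Eremenko \cite{Er89}, as refined by Rippon and Stallard \cite[Section 2]{RS19}. By Wiman--Valiron theory \cite{Hay}, there are a set $\mathcal E$ of finite logarithmic measure and numbers $N(r)\to\infty$ such that, if $|w(r)|=r$ and $|f(w(r))|=M(r)$, then
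\[
f\bigl(w(r)e^{\tau/N(r)}\bigr)/f(w(r))\to e^\tau\quad\text{as }r\to\infty,\ r\notin\mathcal E,
\]
locally uniformly for $\tau\in\C$. Take a large $r_0$ and, for $n\ge1$, choose
\[
\rho_n=M(r_{n-1}),\qquad r_n\in[2\rho_n,3\rho_n]\setminus\mathcal E,\qquad w_n=w(r_n),\qquad N_n=N(r_n).
\]
Let $\Pi=\{\tau:|\re\tau|\le2,\ |\im\tau|\le24\pi\}$. If $r_0$ is large enough, then $N_n\ge1000$ and there are univalent maps $\psi_n(\tau)=w_n\exp(\eta_n(\tau)/N_n)$, defined near $\Pi$, such that
\begin{equation}\label{WV}
f(\psi_n(\tau))=f(w_n)e^\tau,\quad \eta_n(0)=0,\quad|\eta_n(\tau)-\tau|<\tfrac1{10},\quad|\eta_n'(\tau)|<2 .
\end{equation}
We may also assume that the exceptional point of $f$, if any, lies in $B(0,r_0)$. Put
\[
C_n=\{z:|z|=\rho_n\},\qquad W_n=\{z:\rho_n\le|z|\le4\rho_n,\ |\arg(z/w_n)|\le\tfrac1{10}\},
\]
and note that $\psi_n(\Pi)$ lies in the interior of $W_n$. Fix a branch of $\log(z/f(w_n))$ on $W_{n+1}$ with imaginary part at most $\pi+\frac1{10}$ in modulus, and define inverse branches of $f$ by
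\[
\phi_{n,j}:W_{n+1}\to\psi_n(\Pi),\qquad \phi_{n,j}(z)=\psi_n\bigl(\log(z/f(w_n))+8\pi ij\bigr),\qquad j\in\{\pm1,\pm2\}.
\]
These four maps have disjoint images, and contract the metric $|dz|/|z|$ by a factor of at least $500$. Hence, for each sequence $(s_k)_{k\ge n}$ in $\{\pm1,\pm2\}$, the sets
\begin{equation}\label{cyl}
\phi_{n,s_n}\circ\dots\circ\phi_{m-1,s_{m-1}}(W_m)
\end{equation}
shrink to a point as $m\to\infty$. These points form a Cantor set $\Lambda_n$, and $\Lambda_n=\bigcup_j\phi_{n,j}(\Lambda_{n+1})$.

The numbers $M^{-k}(r_{n+k})$ increase with $k$. They are at most $|z|$ for each $z\in\Lambda_n$, because $|f^{k+1}(z)|\ge M(r_{n+k})$. So their limit $R_n$ satisfies $r_n\le R_n\le|z|$ for $z\in\Lambda_n$, and $R_{n+1}=M(R_n)$. Set
\[
X_n=A_{R_n}(f)\cap Y .
\]
Then $X_n$ is closed, $X_{n+1}\subset X_n=f^{-1}(X_{n+1})$ and $X_n\cap C_n=\emptyset$.

\begin{lemma}\label{Lcantor}
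We have $\Lambda_n\subset X_n$. If an open set $V$ meets $\Lambda_n$, then there is $m$ such that, for $N\ge m$, each point of $\Lambda_N$ has at least $4^{N-m}$ preimages under $f^{N-n}$ in $V\cap\Lambda_n$.
\end{lemma}
\begin{proof}
The set $V$ contains a set of the form (\ref{cyl}), which gives the second statement. It also shows that $f^{N-n}(V)\supset C_N$ for large $N$. If $Y=J(f)$, then $J(f)$ meets all large circles, by Lemma~\ref{Lknown}(a), so $V$ meets $J(f)$. Thus $\Lambda_n\subset Y$. Finally $\Lambda_n\subset A_{R_n}(f)$, since $|f^k(z)|\ge R_{n+k}=M^k(R_n)$ for $z\in\Lambda_n$.
\end{proof}

The main step is the following version of Theorem~\ref{Tsep} for a fixed rate of escape.

\begin{lemma}\label{Lsep}
If a bounded open set $\Omega$ meets $\Lambda_n$, then $\partial\Omega\cap X_n$ is uncountable.
\end{lemma}
\begin{proof}
Suppose not, and take $z\in\Omega\cap\Lambda_n$. Some component $S$ of $\partial\Omega$ separates $z$ from $\infty$. So does the set $S'$ given by Lemma~\ref{Lthick} with $X=X_n$, since $z\in X_n\setminus S$. By Lemma~\ref{Ltop}(a), there is a Jordan curve $\gamma$ such that
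\begin{equation}\label{bad}
\gamma\text{ surrounds a point of }\Lambda_n\text{, and }P=\gamma\cap X_n\text{ is countable.}
\end{equation}
For any pair $(n,\gamma)$ satisfying (\ref{bad}), the compact set $P$ is non-empty, by Lemma~\ref{Lknown}(a). So there is a unique ordinal $\kappa$ for which the Cantor--Bendixson derived set $P^{(\kappa)}$ is finite and non-empty. Choose the pair so that $\kappa$ is as small as possible, and let $k$ be the number of points in $P^{(\kappa)}$.

By Lemma~\ref{Lcantor}, there is $N>n$ such that each point of $\Lambda_N$ has at least $2k+2$ preimages under $g=f^{N-n}$ inside $\gamma$. Since $g(\gamma)\cap X_N=g(P)$ is countable, we can choose $b\in\Lambda_N\setminus g(\gamma)$. By the argument principle, $g|_\gamma$ winds at least $2k+2$ times about $b$. Lemma~\ref{Lloop} now gives a compact set $\gamma'\subset\gamma\setminus P^{(\kappa)}$ and a Jordan curve $\gamma_1\subset g(\gamma')$ surrounding $b$. We have $\gamma_1\cap X_N\subset g(P\cap\gamma')$, so $(N,\gamma_1)$ satisfies (\ref{bad}).

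For a compact set $K$, transfinite induction shows that $g(K)^{(\kappa)}\subset g(K^{(\kappa)})$. As $(P\cap\gamma')^{(\kappa)}\subset P^{(\kappa)}\cap\gamma'=\emptyset$, it follows that $(\gamma_1\cap X_N)^{(\kappa)}=\emptyset$. This contradicts the minimality of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsep}]
By Lemma~\ref{Lknown}(d), some $f^k(\Omega)$ contains $\Lambda_1$. This is a bounded open set whose boundary lies in $f^k(\partial\Omega)$. So $f^k(\partial\Omega)\cap X_1$ is uncountable, by Lemma~\ref{Lsep}, and the result follows because $A(f)\cap Y$ is completely invariant.
\end{proof}

\section{The structure of $A'(f)$}\label{Srigid}
In this section we prove Theorem~\ref{Trigid}. Put $a(z)=zf'(z)/f(z)$. This meromorphic function is not constant, and near the origin
\begin{equation}\label{aexp}
a(z)=a(0)+bz^q+\cdots,\qquad a(0)\in\Z,\ b\ne0,\ q\ge1.
\end{equation}
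Since $\frac{\partial}{\partial\theta}\log|f(re^{i\theta})|=-\im a(re^{i\theta})$, the function $a$ is real on the \emph{maximum modulus set} $\mathcal M=\{z:|f(z)|=M(|z|)\}$. For a function $g$ we write $g^*(z)=\overline{g(\bar z)}$.

Most of the work is in the following lemma. Poincar\'e functions were used to study invariant analytic curves by Eremenko \cite{Er12}, and a correspondence defined by the logarithmic derivative was used to count maximum modulus points by Li \cite{Li}.

\begin{lemma}\label{Lschwarz}
Suppose that $S$ is holomorphic and non-constant in a disc $D$ which meets $J(f)$, and that
\begin{equation}\label{corr}
a\circ f^n=a^*\circ(f^*)^n\circ S,\quad\text{for }n\ge0.
\end{equation}
Then $\Phi(z)=zS'(z)/S(z)$ is a real constant.
\end{lemma}
\begin{proof}
As $J(f)$ is perfect, we may pass to a smaller disc and assume that $z$, $S(z)$ and $S'(z)$ do not vanish in $D$. Put $v_n=(f^*)^n\circ S$. By the chain rule and (\ref{corr}),
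\begin{equation}\label{logder}
\frac{zv_n'(z)}{v_n(z)}=\Phi(z)\prod_{k<n}a^*(v_k(z))=\Phi(z)\prod_{k<n}a(f^k(z))=\Phi(z)\frac{z(f^n)'(z)}{f^n(z)}.
\end{equation}
Repelling periodic points are dense in $J(f)$ \cite[Theorem 4]{Ber}. Let $p\in D$ be one, with period $k$ and multiplier $\lambda$. Let $P$ be its Poincar\'e function, that is, the entire function with $P(0)=p$, $P'(0)=1$ and $P(\lambda t)=f^k(P(t))$. Put $z_j(t)=P(t/\lambda^j)$ and $V_j=v_{jk}\circ z_j$. On any given bounded set, $z_j\to p$ uniformly and $V_j$ is holomorphic for large $j$. Since $f^{jk}\circ z_j=P$, equations (\ref{corr}) and (\ref{logder}) give
\begin{equation}\label{Vj}
a\circ P=a^*\circ V_j\qquad\text{and}\qquad V_j'/V_j=(\Phi\circ z_j)\,P'/P .
\end{equation}

Suppose first that, for some choice of $p$, the function $P$ has a zero $t_0$, of order $m$ say. Comparing residues in (\ref{Vj}), we find that $m\Phi(z_j(t_0))\in\Z$ for large $j$. This sequence converges, so it is eventually constant. As $t_0\neq0$, the points $z_j(t_0)$ tend to $p$ and are eventually different from $p$. Hence $\Phi$ is a real constant.

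Otherwise, for every choice of $p$, we have $P=e^h$ with $h$ entire and non-constant. Put $c=\Phi(p)\ne0$. By (\ref{Vj}), the functions $H_j=\log(V_j/V_j(0))$, with $H_j(0)=0$, converge locally uniformly to $c(h-h(0))$. By Picard's theorem, for all but at most two $u\in\C$ there are $t,t'$ with $h(t)=u$ and $h(t')=u+2\pi i/c$. By Hurwitz's theorem there are points $t_j\to t'$ such that $H_j(t_j)=H_j(t)+2\pi i$. Then $V_j(t_j)=V_j(t)$, and so $a(P(t_j))=a(P(t))$. In the limit we obtain $a(e^{2\pi i/c}e^u)=a(e^u)$. Thus $a(e^{2\pi i/c}z)\equiv a(z)$, and $q/c\in\Z$ by (\ref{aexp}).

So $q/\Phi$ takes integer values at all repelling periodic points in $D$. These points accumulate in $D$, and again $\Phi$ is a real constant.
\end{proof}

We shall also need the Gross star theorem \cite[Chapter XI]{Nev}: a holomorphic germ, at a point $w\in\C$, of the inverse of a function meromorphic in $\C$ can be continued analytically along almost every ray from $w$.

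\begin{proof}[Proof of Theorem~\ref{Trigid}]
If $f$ maps the line $e^{i\theta}\R$ into a line through the origin, then $a$ is real on $e^{i\theta}\R$, so $be^{iq\theta}\in\R$ by (\ref{aexp}). Hence $\LL(f)$ consists of at most $q$ lines. If $L$ is one of them and $f(L)$ lies in the line $L'$, then each iterate maps an interval of $L'$, and so all of $L'$, into a line through the origin. Thus $f(\LL(f))\subset\LL(f)$. If $\LL(f)\ne\emptyset$, it follows that one of its lines is mapped into itself by an iterate.

Now let
\[
E=\{z:|z|\ge R\text{ and }f^n(z)\in\mathcal M\text{ for }n\ge0\}.
\]
This is a closed subset of $A_R(f)$, and $A'(f)=\bigcup_{k\geq0}f^{-k}(E)$. It is enough to show that $E\setminus\LL(f)$ has no accumulation point. Suppose that $\zeta\in E$ is one.

Near $\zeta$, the set $a^{-1}(\R)$ is a finite union of arcs of the form $\gamma=\chi((-\delta,\delta))$, where $\chi$ is univalent in $B(0,\delta)$ and $\chi(0)=\zeta$. Choose an arc which contains a sequence of distinct points of $E\setminus\LL(f)$ tending to $\zeta$. Each function $g_n=a\circ f^n\circ\chi$ is real at a sequence of distinct real points tending to $0$, so $g_n=g_n^*$. This says that (\ref{corr}) holds near $\zeta$ for $S=\chi^*\circ\chi^{-1}$. Note that $S(z)=\bar z$ on $\gamma$.

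We claim that $S$ can be continued analytically to a point of $J(f)$. Suppose that $\zeta$ lies in a Fatou component $U$. By \cite[Theorem 3(a)]{Six}, simply connected Fatou components do not meet $A'(f)$. So $U$ is multiply connected, and by Lemma~\ref{Lknown}(b) and (c) the function $a$ is bounded on $U$. Take $z_1\in U$ near $\zeta$ with $a'(z_1)\ne0$. Since $a=a^*\circ S$, there are holomorphic germs $\beta_1$ of $a^{-1}$ and $\beta_2$ of $(a^*)^{-1}$ at $a(z_1)$ such that $\beta_1(a(z_1))=z_1$ and $S=\beta_2\circ a$ near $z_1$. Choose a ray from $a(z_1)$ along which both germs can be continued. Then $S$ can be continued along the image of this ray under $\beta_1$. The function $a$ is unbounded on this curve, so the curve meets $\partial U\subset J(f)$. This proves the claim.

The identities (\ref{corr}) persist under continuation, so $zS'(z)/S(z)$ is a real constant, by Lemma~\ref{Lschwarz}. On $\gamma$ we have $|S(z)|=|z|$ and $|S'(z)|=1$, so the constant is $\pm1$. If it is $-1$, then $zS(z)$ is constant and $\gamma$ lies on a circle centred at the origin. As $a$ is real on $\gamma$, it follows that $|f|$ is constant on this circle, so $f$ is a monomial, which is false.

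Hence $S(z)/z$ is constant, and $\gamma$ lies on a line $L$ through the origin. Since $z(f^n)'(z)/f^n(z)=\prod_{k<n}a(f^k(z))$ is real on $\gamma$, the argument of $f^n$ is constant on $\gamma$ near $\zeta$. So each $f^n(L)$ lies in a line through the origin. Thus $\gamma\subset\LL(f)$, contrary to the choice of $\gamma$.
\end{proof}

\section{Proofs of Theorems~\ref{Tmain}, \ref{Tdich} and~\ref{Tsize}}\label{Smain}
We keep the notation of Section~\ref{Ssep}. A \emph{barrier at level $n$} is a simple curve tending to infinity which starts on $C_n$ and otherwise lies outside $C_n$. We pull barriers back to obtain disjoint domains, an idea modelled on the escape channels of \cite[Section 3]{RS19}.

\begin{lemma}\label{Lchannel}
Suppose that $\Gamma$ is a barrier at level $n+1$. Then there are domains $G_{n,j}\subset\C\setminus\{0\}$, $j\in\{\pm1,\pm2\}$, with pairwise disjoint closures and the following properties.
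\begin{enumerate}[(a)]
\item The boundary of $G_{n,j}$ consists of an arc in $\psi_n(\{iy:|y-8\pi j|<4\pi\})$, which $f$ maps into $C_{n+1}$, and two curves which $f$ maps into $\Gamma$.
\item Let $\alpha\subset W_{n+1}$ be an arc which meets $C_{n+1}$ only at its initial point, and ends at $z$. If $\alpha\cap\Gamma$ is empty, or is an initial part of both $\alpha$ and $\Gamma$, then $\phi_{n,j}(z)\in G_{n,j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $y_j^-<8\pi j<y_j^+$ with $2\pi\le|y_j^\pm-8\pi j|<4\pi$ such that $f$ maps $\psi_n(iy_j^\pm)$ to the initial point of $\Gamma$. Let $\beta_j^\pm$ be a maximal lift of $\Gamma$ under $f$ starting at $\psi_n(iy_j^\pm)$; at a critical point we continue along any branch. Whether or not all of $\Gamma$ is lifted, $\beta_j^\pm$ is a simple curve tending to infinity. It meets the arc $e_n=\psi_n(\Pi\cap i\R)$ only at its initial point.

These eight curves are pairwise disjoint. Otherwise two of them, together with $e_n$, would contain a Jordan curve through a point where $|f|>\rho_{n+1}$. If $V$ is the interior of this curve, then $f(V)$ is a bounded domain whose boundary lies in $C_{n+1}\cup\Gamma$. So $f(V)$ misses the unbounded connected set $\{|z|>\rho_{n+1}\}\setminus\Gamma$, and hence lies in $B(0,\rho_{n+1})$. This is a contradiction.

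The set $J_j=\beta_j^-\cup\psi_n([iy_j^-,iy_j^+])\cup\beta_j^+$, together with $\infty$, is a Jordan curve. It misses the connected set
\[
O=B(0,r_n)\cup\psi_n(\{\tau\in\Pi:\re\tau<0\}),
\]
on which $|f|<\rho_{n+1}$. Let $G_{n,j}$ be the component of $\C\setminus J_j$ which does not contain $O$. For $k\ne j$, the connected set $J_k$ misses $J_j$ and meets $\overline O$, so it lies outside $\overline{G_{n,j}}$. As this is symmetric in $j$ and $k$, the closures of the domains are disjoint.

It remains to prove (b). The arc $\phi_{n,j}(\alpha)$ starts at an interior point of the arc $\psi_n([iy_j^-,iy_j^+])$, leaves on the side $\re\tau>0$, and does not return to $e_n$. So we need only show that it misses $\beta_j^\pm$. A common point would be mapped into $\alpha\cap\Gamma$. By (\ref{WV}), the parts of $\phi_{n,j}(\alpha)$ and $\beta_j^\pm$ over $\alpha\cap\Gamma$ are the images under $\psi_n$ of two curves in $\Pi$ which differ by a non-zero multiple of $2\pi i$. Since $\psi_n$ is univalent, their points over the same point of $\alpha\cap\Gamma$ are distinct.
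\end{proof}

We apply this in two situations. In the first, the barriers are rays.

\begin{lemma}\label{Lsym}
If $\LL(f)\ne\emptyset$, then $X_1$ contains uncountably many pairwise disjoint unbounded continua, each of which meets $\Lambda_1$ and misses $\bigcup_{k\ge0}f^{-k}(\LL(f))$.
\end{lemma}
\begin{proof}
Write $\LL=\LL(f)$, and fix a line $L\subset\LL$. By Theorem~\ref{Trigid}, we may assume that $r_0$ was chosen so large that each $\psi_n(\Pi)$ meets at most one of the rays from the origin that make up $\LL$. By (\ref{WV}), one of the two sets $\psi_n(\{\tau\in\Pi:\pm\im\tau\ge1\})$ then misses $\LL$. Let $\Delta_n$ be $\{1,2\}$ or $\{-1,-2\}$ accordingly, and let $H_n$ be the component of $\C\setminus L$ containing this set.

As a barrier at level $n+1$, take part of a ray from the origin, chosen to miss $\LL\cup\overline{H_{n+1}}$. Let $G_{n,j}$, $j\in\Delta_n$, be the resulting domains. Their boundaries miss $\LL$, by Lemma~\ref{Lchannel}(a) and since $f(\LL)\subset\LL$. As $\LL$ is connected and contains $0$, we have
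\begin{equation}\label{missL}
\overline{G_{n,j}}\subset H_n\setminus\LL,\quad\text{for }j\in\Delta_n.
\end{equation}
Fix $s\in\prod_{n\ge1}\Delta_n$, let $z_1\in\Lambda_1$ be the corresponding point, and put $z_{n+1}=f(z_n)$. Then $z_n=\phi_{n,s_n}(z_{n+1})\in H_n$ for all $n$. Lemma~\ref{Lchannel}(b), with $\alpha$ a radial segment ending at $z_{n+1}$, shows that $z_n\in G_{n,s_n}$.

Let $\sigma$ be reflection in $L$. By the reflection principle, $|f^k\circ\sigma|=|f^k|$ for all $k$. So $\sigma$ preserves each $A_{R_N}(f)$, and also $J(f)=\partial I(f)$. Take the component of $X_N$ containing $z_N$, and reflect the part of it outside $H_N$. By Lemma~\ref{Lknown}(a), this gives an unbounded continuum in $X_N\cap\overline{H_N}$ which contains $z_N$.

Suppose that $K\subset X_{n+1}\cap\overline{H_{n+1}}$ is an unbounded continuum containing $z_{n+1}$. It misses both $C_{n+1}$ and the barrier. So the component of $f^{-1}(K)$ containing $z_n$ is an unbounded continuum in $X_n\cap G_{n,s_n}\subset H_n$. By downward induction from $N$, the closed set
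\[
\{z\in X_1:f^{n-1}(z)\in\overline{G_{n,s_n}}\text{ for }1\le n<N\}
\]
contains an unbounded continuum through $z_1$. By Lemma~\ref{Ltop}(c), so does the intersection of these sets over $N$. The intersections for different $s$ are disjoint, and by (\ref{missL}) they miss every $f^{-k}(\LL)$.
\end{proof}

In the second situation the barriers may be wild, and continua in $X_n$ may cross them. Here we use Lemma~\ref{Lsep} instead of symmetry.

\begin{lemma}\label{Lthin}
Suppose that there is a simple curve $\Gamma_0$, tending to infinity, such that $\Gamma_0\cap X_1$ is countable. Then $X_1$ contains uncountably many pairwise disjoint unbounded continua, each of which meets $\Lambda_1$.
\end{lemma}
\begin{proof}
We first show that a point of $\Lambda_n$ can be reached from $C_n$ without crossing $X_n$. Let $b_n=\rho_nw_n/r_n$. Let $\delta_n$ be the path which runs radially from $b_n$ to $w_n$, and then along $e_n=\psi_n(\Pi\cap i\R)$ to $\phi_{n,1}(b_{n+1})$. On $\delta_n$ we have $|f|\le\rho_{n+1}<R_{n+1}$, so $\delta_n\cap X_n=\emptyset$. The paths
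\[
\delta_n,\quad\phi_{n,1}(\delta_{n+1}),\quad\phi_{n,1}\circ\phi_{n+1,1}(\delta_{n+2}),\quad\dots
\]
join up, miss $X_n$, and converge to a point $\xi_n\in\Lambda_n$. So there is an arc $\alpha_n\subset W_n$ from $b_n$ to $\xi_n$ which meets $C_n$ only at $b_n$, and meets $X_n$ only at $\xi_n$.

For large $n$, consider the part of $\Gamma_0$ beyond its last point in $C_{n+1}\cup\alpha_{n+1}$. If this last point lies on $\alpha_{n+1}$, attach the part of $\alpha_{n+1}$ leading up to it. We obtain a barrier at level $n+1$ which meets $X_{n+1}$ in a countable set. By Lemma~\ref{Lchannel}, the corresponding domains $G_{n,1}$ and $G_{n,2}$ have disjoint closures, $\partial G_{n,j}\cap X_n$ is countable, and $G_{n,j}$ contains the point $\phi_{n,j}(\xi_{n+1})$ of $\Lambda_n$.

Call an open set $V$ \emph{admissible} if it meets $\Lambda_1$ and $\partial V\cap X_1$ is countable. For example, $\C$ is admissible. If $V$ is admissible and $n$ is large, then by Lemma~\ref{Lcantor} the sets
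\[
V\cap f^{-(n-1)}(G_{n,j}),\qquad j=1,2,
\]
are admissible, and their closures are disjoint. Hence there are admissible sets $V_\omega$, indexed by finite words $\omega$ in the letters $1$ and $2$, such that $V_{\omega1}$ and $V_{\omega2}$ are subsets of $V_\omega$ with disjoint closures.

Let $V$ be admissible and let $z\in V\cap\Lambda_1$. We claim that the component of $X_1\cap\overline V$ containing $z$ is unbounded. If not, Lemma~\ref{Ltop}(b) gives a bounded open set $V'\ni z$ whose boundary misses $X_1\cap\overline V$. Then $\partial(V\cap V')\cap X_1\subset\partial V\cap X_1$ is countable, contrary to Lemma~\ref{Lsep}.

By Lemma~\ref{Ltop}(c), for each $s\in\{1,2\}^{\mathbb N}$ the set $X_1\cap\bigcap_k\overline{V_{s_1\dots s_k}}$ contains an unbounded continuum which meets $\Lambda_1$. These sets are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdich}]
Write $B=A''(f)\cap Y$. Suppose first that $\LL(f)=\emptyset$, so that $A'(f)$ is countable by Theorem~\ref{Trigid}. Then $B$ meets every $\Lambda_n$, and so is unbounded. If $B$ is connected, then (a) holds.

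If $B$ is disconnected, then two of its points are separated by a closed set $S\subset\C\setminus B$. By Lemma~\ref{Ltop}(a) we may take $S$ to be connected. Note that $S\cap A(f)\cap Y\subset A'(f)$ is countable. If $S$ were bounded, then one of the two points would lie in a bounded component $\Omega$ of $\C\setminus S$. By Theorem~\ref{Tsep} we would have $\Omega\subset F(f)$, and so $Y=\C$. Lemma~\ref{Lknown}(b) would then give $\partial\Omega\subset S\cap A(f)$, which is impossible since $\partial\Omega$ is uncountable. So $S$ is unbounded. Apply Lemma~\ref{Lthick} with $X=X_1$. A locally connected continuum is arcwise connected, so $S'$ contains a simple curve tending to infinity, and Lemma~\ref{Lthin} applies.

If instead $\LL(f)\ne\emptyset$, then Lemma~\ref{Lsym} applies. In both cases we obtain uncountably many disjoint unbounded continua in $X_1$ which meet $\Lambda_1$. By Theorem~\ref{Trigid}, their union contains only countably many points of $A'(f)$, so all but countably many of them lie in $B$. If a disc $D$ meets $J(f)$, then $f^k(D)\supset\Lambda_1$ for some $k$. We obtain (b) by pulling these continua back under $f^k$, using Lemma~\ref{Ltop}(d).
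\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
If $f$ has a multiply connected Fatou component, then all components of $J(f)$ are bounded, by Lemma~\ref{Lknown}(c). The remaining assertions follow from Theorem~\ref{Tdich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsize}]
Suppose that $f$ has no multiply connected Fatou component, and take $z_0\in D\cap J(f)$. By Theorem~\ref{Tsep}, every circle centred at $z_0$ meets $A(f)\cap J(f)$ in an uncountable set. By Eilenberg's inequality \cite[Theorem 7.7]{Mat}, a set of finite length meets almost every such circle in a finite set. So $A(f)\cap J(f)\cap D$ does not have $\sigma$-finite length. Since $A'(f)$ does, by Theorem~\ref{Trigid}, the last assertion follows.

If $f$ has a multiply connected Fatou component, then the proof of \cite[Theorem~2]{Six} gives a non-degenerate continuum $K\subset A(f)\cap J(f)$ such that $K\cap A'(f)$ is countable. Passing to a subcontinuum, we may assume that $K\subset f^k(D)$ for some $k$. As $K\setminus A'(f)$ has positive length and $f^k$ is Lipschitz on $D$, the set $A''(f)\cap J(f)\cap D$ has positive length.

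In both cases, Lemma~\ref{Lknown}(d) shows that $A(f)\cap J(f)\cap D$ has the same dimension as $A(f)\cap J(f)$. Removing $A'(f)$, which has dimension at most $1$, leaves a set of dimension at least $1$, and so does not change the dimension.
\end{proof}

\section{Examples}\label{Sex}
In both examples there are positive numbers $p_n$ and integers $d_n\ge20$ such that, for large $n$, we have $f(p_n)/p_{n+1}\in[\frac12,2]$ and
\begin{equation}\label{mono}
f(z)\ne0\quad\text{and}\quad\Bigl|\frac{zf'(z)}{f(z)}-d_n\Bigr|<1,\quad\text{for }z\in V_n=\{z:p_n/2\le|z|\le2p_n\}.
\end{equation}
Let $F_n(u)=\log(f(p_ne^u)/p_{n+1})$, for $|\re u|\le\log2$, with $F_n(0)$ real. Then $|F_n'-d_n|<1$, so $F_n$ is univalent and $F_n(u+2\pi i)=F_n(u)+2\pi id_n$. On the imaginary axis $|\re F_n|\le\pi+\log2$. Hence $\pm\re F_n>2$ on the lines $\re u=\pm\log2$, and the image of $F_n$ contains the strip $\Sigma=\{u:|\re u|\le2\}$. For large $m<n$, put
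\[
g_{m,n}=F_m^{-1}\circ\dots\circ F_{n-1}^{-1}:\Sigma\to\{u:|\re u|\le\log2\},\qquad D_{m,n}=d_m\cdots d_{n-1}.
\]
Then $|g_{m,n}'|\le19^{m-n}$, and
\begin{equation}\label{gmn}
f^{n-m}\bigl(p_me^{g_{m,n}(u)}\bigr)=p_ne^u,\qquad g_{m,n}(u+2\pi iD_{m,n})=g_{m,n}(u)+2\pi i .
\end{equation}

\begin{example}\label{Espiral}
We prove Theorem~\ref{Tex}(a). Roughly speaking, we place long spirals in an attracting basin so that their preimages almost close up at points of $A'(f)$.

We shall choose numbers $p_0=1$, $p_1=100$, $p_{j+1}\ge100p_j$ and integers $d_j\ge20$. These determine, for $j\ge1$, the finite sets and spiral arcs
\begin{align*}
T_j&=\{-10^{-l}p_j:l\ge1,\ 10^{-l}p_j\ge10p_{j-1}\},\\
\sigma_j&=\{p_je^u:u\in[\log3,\ \log4+2\pi i\,d_1\cdots d_{j-1}]\}.
\end{align*}
We say that an entire function $g\not\equiv0$ has property $\mathcal P_n$ if the following hold.
\begin{enumerate}[(i)]
\item For $1\le j\le n$, we have $g(p_j)=p_{j+1}$. The function $\theta\mapsto|g(p_je^{i\theta})|$ on $[-\pi,\pi]$ attains its maximum only at $0$, where its second derivative is negative.
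\item For $1\le j\le n$, the function $g$ satisfies (\ref{mono}) with index $j$, and has a zero in $B(t,1)$ for each $t\in T_j$.
\item We have $|g|<\frac12$ on $\overline{B(0,1)}$, and on $\sigma_j$ for $1\le j<n$.
\end{enumerate}
If $f_n$ has property $\mathcal P_n$, then there is $\varepsilon_n\in(0,1)$ such that $g$ has it too, provided that $|g-f_n|\le\varepsilon_n$ on $B(0,\frac52p_n)$ and $g-f_n$ vanishes to order at least two at $p_1,\dots,p_n$.

We construct polynomials $f_n$ with property $\mathcal P_n$ by induction. Suppose that $f_n$ and $p_{n+1}$ are given. The sets $\overline{B(0,\frac52p_n)}$, $\sigma_n$ and $\overline{B(p_{n+1},1)}$ are disjoint, and their union has connected complement. By Runge's theorem, followed by a small correction by Hermite interpolation, there is a polynomial $h$ as close as we wish to $f_n$ on the first set and to $0$ on $\sigma_n$, such that $h-f_n$ vanishes to order at least two at $p_1,\dots,p_n$, and $h$ does so at $p_{n+1}$. To start the induction we take $n=0$ and $h=0$. For a large integer $k$, put
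\[
f_{n+1}(z)=h(z)+\Bigl(\frac z{5p_n}\Bigr)^kQ(z),\qquad Q(z)=\prod_{j=1}^n(z-p_j)^2\prod_{t\in T_{n+1}}(z-t),
\]
and let $d_{n+1}=k+\deg Q$ and $p_{n+2}=f_{n+1}(p_{n+1})$. Then $p_{n+2}$ is positive, and tends to infinity with $k$.

Counting multiplicity, the moduli of the positive zeros of $Q$ have sum at most $2p_{n+1}/99$, and those of the negative zeros have sum at most $p_{n+1}/9$. Also $-p_{n+1}/10$ is a zero of largest modulus. Hence
\[
\Bigl|\frac{zQ'(z)}{Q(z)}-\deg Q\Bigr|\le\frac52\Bigl(\frac19+\frac2{99}\Bigr)<\frac12,\quad\text{for }z\in V_{n+1}.
\]
Moreover, $\log|Q(p_{n+1}e^{i\theta})|$ is a function of $\cos\theta$ whose derivative is at least
\[
\frac{0.1}{1.1^2}-\frac{2/99}{0.99^2}>0 .
\]
As $k\to\infty$, we have $f_{n+1}\to h$ uniformly on $|z|\le4p_n$, and $(5p_n/z)^kf_{n+1}(z)\to Q(z)$ locally uniformly on $|z|>5p_n$. In the second limit, the difference vanishes to order at least two at $p_{n+1}$. So, for suitable $h$ and large $k$, the polynomial $f_{n+1}$ has property $\mathcal P_{n+1}$ and, if $n\geq 1$,
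\[
|f_{n+1}-f_n|\le2^{-n-1}\min\{\varepsilon_1,\dots,\varepsilon_n\}\quad\text{on }B(0,\tfrac52p_n).
\]
The limit $f=\lim f_n$ is entire and has every property $\mathcal P_n$. By (i), each $p_n$, $n\ge1$, lies in $A'(f)$. By (ii), $f$ has a zero in $\{r<|z|<10^4r\}$ for all large $r$. So $f$ is transcendental and, by Lemma~\ref{Lknown}(c), has no multiply connected Fatou component. By (iii), no $\sigma_n$ meets $I(f)$.

Let $K\subset I(f)$ be an unbounded continuum, and take $m$ so large that $K$ meets $B(0,p_m/2)$. For $n>m$, the segment defining $\sigma_n$ contains a point $x+2\pi iD_{m,n}$ with $\log3\le x\le\log4$. Consider the polygonal path from $\log3$ to $x+2\pi iD_{m,n}$, and then to $\log3+2\pi iD_{m,n}$. By (\ref{gmn}), its image under $p_m\exp g_{m,n}$ is a closed curve in $V_m$ which winds once about the origin. So this curve meets $K$.

The image of the first segment is mapped into $\sigma_n$ by $f^{n-m}$, and so misses $K$. The image of the second is $p_m\exp g_{m,n}([\log3,x])$. This tends to $p_m$ as $n\to\infty$, because $g_{m,n}(0)=0$ and $|g_{m,n}'|\le19^{m-n}$. As $K$ is closed, $p_m\in K$.

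Thus $A''(f)$ contains no unbounded continuum. By Lemma~\ref{Lsym} and Theorem~\ref{Trigid}, it follows that $\LL(f)=\emptyset$ and that $A'(f)$ is countably infinite. Note that $A''(f)$ and $A''(f)\cap J(f)$ are nevertheless connected, by Theorem~\ref{Tdich}.
\end{example}

\begin{example}\label{Ebaker}
We prove Theorem~\ref{Tex}(b), using a product of the kind introduced by Baker \cite{Bak63}. The curves which appear are analogous to those in \cite{Bis}. Let $p_1=8$ and
\[
p_{n+1}=p_n^2\prod_{j=1}^n\Bigl(1+\Bigl(\frac{4p_n}{p_j}\Bigr)^j\Bigr),\qquad f(z)=z^2\prod_{j=1}^\infty\Bigl(1+\Bigl(\frac{4z}{p_j}\Bigr)^j\Bigr).
\]
The Taylor coefficients of $f$ are non-negative, so $(1,\infty)\subset A'(f)$. Put $d_n=2+n(n+1)/2$. Since $p_{n+1}\ge p_n^2$, the sums $\sum_{j\le n}j|p_j/4z|^j$ and $\sum_{j>n}j|4z/p_j|^j$ tend to $0$ as $n\to\infty$, uniformly for $p_n/2\le|z|\le p_{n+1}/8$. In this range we therefore have
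\[
f(z)=(1+o(1))\,p_{n+1}(z/p_n)^{d_n}\quad\text{and}\quad zf'(z)/f(z)=d_n+o(1).
\]
So, for large $n$, condition (\ref{mono}) holds, $M(p_n/2)<p_{n+1}/8$, and $f$ maps the annulus $U_n=\{2p_n<|z|<p_{n+1}/8\}$ into $U_{n+1}$. In particular, $U_n\subset F(f)$.

Let $z\in A(f)\cap J(f)$. For large $k$ there is an index $\nu(k)$ such that $p_{\nu(k)}/8\le|f^k(z)|\le2p_{\nu(k)}$. We have $\nu(k+1)\le\nu(k)+1$, with equality only if $f^k(z)\in V_{\nu(k)}$. Also $\nu(k)-k$ is bounded below, because $z\in A(f)$ and $M(2p_n)\ge2p_{n+1}$ for large $n$. So $\nu(k)-k$ is eventually constant. Hence the orbit of $z$ enters, for arbitrarily large $m$, the set
\[
K_m=\{w:f^k(w)\in V_{m+k}\text{ for }k\ge0\}\subset p_m\exp\Bigl(\bigcap_{n>m}g_{m,n}(\Sigma)\Bigr).
\]

Since $\sum1/d_n<\infty$, we have $|D_{m,n}g_{m,n}'-1|<\frac12$ on $\Sigma$ for all $n>m$, if $m$ is large. The curves $\gamma_n(t)=g_{m,n}(iD_{m,n}t)$, $t\in\R$, thus satisfy $|\gamma_n'-i|<\frac12$ and $\gamma_n(t+2\pi)=\gamma_n(t)+2\pi i$. A subsequence converges uniformly to a Lipschitz curve $\gamma$ with strictly increasing imaginary part, and $\Gamma_m=p_m\exp\gamma(\R)$ is a rectifiable Jordan curve. Each point of $g_{m,n}(\Sigma)$ is within $3/D_{m,n}$ of $\gamma_n(\R)$, so $K_m\subset\Gamma_m$.

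Now let $t=2\pi l/D_{m,n}$, where $l\in\Z$. For $N>n$ we have
\[
\gamma_N(t)=g_{m,n}\bigl(g_{n,N}(0)+2\pi il\bigr),
\]
and $g_{n,N}(0)$ is real. By (\ref{gmn}), $f^{n-m}$ maps $p_me^{\gamma(t)}$ into $(1,\infty)$. Hence $A'(f)$ is dense in $\Gamma_m$.

It follows that $A(f)\cap J(f)\subset\bigcup_{k,m}f^{-k}(\Gamma_m)$ is covered by countably many points and compact rectifiable arcs, with $A'(f)$ dense in each arc. So $A''(f)\cap J(f)$ has $\sigma$-finite length, and is a countable union of relatively closed subsets of topological dimension at most zero. By the sum theorem \cite[Chapter II]{HW}, it has topological dimension zero, and so is totally disconnected.
\end{example}

\end{document}
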